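# Sum-of-Squares Proofs Cannot Multiply Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Positivstellensatz* refutation of a system of polynomial inequalities may multiply the given inequalities together, whereas a *sum-of-squares* (Lasserre) refutation may not. We give the first separation of these proof systems over Boolean variables, and our separation is optimal. We construct three inequalities in $n$ variables that have a one-line Positivstellensatz refutation of degree 2, but whose sum-of-squares refutations require degree $\Omega(n)$ and size $2^{\Omega(n)}$. More generally, we prove the same lower bounds for products of $w$ inequalities versus products of $w+1$, for every fixed $w$. Thus the product-width hierarchy is strict at every level.

The phenomenon persists for the simplest constraints. We exhibit CNF formulas with Positivstellensatz refutations of degree 4 and sum-of-squares degree $n^{\Omega(1)}$, and we separate the two systems exponentially in size on linear inequalities with coefficients $0,\pm1$.

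## 1 Introduction

Semialgebraic proofs are a meeting point of proof complexity, combinatorial optimization, and the design of algorithms. Consider a system of polynomial inequalities $g_1\ge0,\dots,g_k\ge0$ with no solution in $\{0,1\}^n$. A *Positivstellensatz* (PS) refutation, as defined by Grigoriev and Vorobjov [8], is an identity

$$-1=\sum_{J\subseteq\{1,\dots,k\}}\sigma_J\prod_{j\in J}g_j\qquad\text{on }\{0,1\}^n, \tag{1.1}$$

in which each $\sigma_J$ is a sum of squares. The largest $|J|$ with $\sigma_J\neq0$ is the *product width* of the refutation [2]. Refutations of product width 1 are called *sum-of-squares* (SOS) refutations. They are dual to Lasserre's hierarchy of semidefinite programs [11] and have become a standard tool in algorithm design [4, 16].

The two systems correspond to the theorems of Schmüdgen [19] and Putinar [17], respectively. On the hypercube both are complete, so that products of inequalities are never needed in principle. It has remained unknown whether they can be dispensed with *efficiently*.

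The literature therefore keeps the two systems apart. Atserias and Hakoniemi [2] prove their size–degree trade-off with product width as a parameter. Alekseev et al. [1] treat SOS as a special case of PS. Kurpisz and de Wolff [10], in their comparison of hierarchies on the hypercube, describe the version with products as "potentially stronger" and record containment but no separation. The classical lower bounds of Grigoriev [6, 7] shed no light on the question because they concern equations, for which the two systems coincide. To our knowledge, no superconstant gap in degree and no superpolynomial gap in size was known.

For *real* variables, products are known to matter. Jacobi and Prestel [9] used semiorderings to show that Putinar-type certificates may fail to exist on a compact set. Baldi and Slot [3] proved that on a square, their degree must grow as the certified polynomial approaches zero. These examples have a constant number of variables, and with a constant number of Boolean variables every unsatisfiable system has a constant-degree SOS refutation.

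We resolve the Boolean question. Sections 1.1 and 1.2 state our results, and Section 1.3 discusses the proofs.

### 1.1 Results for general systems

Our main result is that SOS cannot efficiently refute the claim that two nonnegative integers have a negative product.

**Theorem 1.1 (Main).** *There are linear forms $p,q$ in $n$ Boolean variables, with integer coefficients of absolute value at most $2^n$, such that every SOS refutation of*

$$p\ge0,\qquad q\ge0,\qquad -pq-1\ge0 \tag{1.2}$$

*has degree $\Omega(n)$ and size $2^{\Omega(n)}$.*

With one product, (1.2) is refuted by the identity $-1=p\cdot q+(-pq-1)$. The gap is the largest possible, since every unsatisfiable quadratic system has an SOS refutation of degree $2n+2$ and size $2^n$. We obtain Theorem 1.1 as the first level of a hierarchy.

**Theorem 1.2 (Product-width hierarchy).** *For every fixed $w\ge1$, there is a system of $2w+1$ inequalities in $n$ Boolean variables that has a PS refutation of product width $w+1$, degree $5w$, and size $n^{O(w)}$, but whose PS refutations of product width $w$ require degree $\Omega(n)$ and size $2^{\Omega(n)}$.*

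All degree lower bounds in this paper hold even if the multipliers $\sigma_J$ are arbitrary low-degree polynomials that are nonnegative on the hypercube. They also hold if the right-hand side of (1.1) is only required to be negative. In particular, neither denominators nor stronger certificates of nonnegativity can substitute for products.

### 1.2 Results for linear inequalities and CNF formulas

Lasserre's hierarchy is known to dominate the Sherali–Adams hierarchy and the Lovász–Schrijver operators $N$ and $N_+$ [12]. Lovász and Schrijver [13] also defined an operator $N(K,K)$, which multiplies pairs of constraints and is computed by a linear program of polynomial size. We show that a single application of it can outperform many levels of Lasserre's hierarchy.

**Theorem 1.3 (Linear inequalities).** *There is a system of linear inequalities in $n$ Boolean variables that is refuted by a nonnegative linear combination of its inequalities and their pairwise products, but requires SOS degree $\Omega(\sqrt n)$.*

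The constructions so far use large coefficients. A different argument separates the two systems on CNF formulas, in the usual encoding where a clause asserts that the sum of its literals is at least 1.

**Theorem 1.4 (CNF formulas).** *There is an explicit CNF formula with $n$ variables and $n^{O(1)}$ clauses that has a PS refutation of product width 2 and degree 4, but requires SOS degree $\Omega(n^{1/14})$.*

**Theorem 1.5 (Unit coefficients).** *There is an explicit system of $n^{O(1)}$ linear inequalities in $n$ Boolean variables, in which every variable has coefficient $0$ or $\pm1$, that has a polynomial-size PS refutation of product width 2 but requires SOS size $2^{\Omega(n^{1/14})}$.*

We do not claim that the exponents in Theorems 1.3–1.5 are optimal.

### 1.3 Our techniques

The obstacle throughout is that a refutation can clear denominators. Its multipliers are in effect rational functions, and rational functions approximate the sign function remarkably well [15]. We overcome this in two ways.

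*General systems.* We first replace linear forms by real variables. Sherstov [20] constructed a linear form whose level sets carry distributions under which the mean of any low-degree polynomial is a low-degree polynomial in the level. The version with linear degree and exponentially many levels is from [21]. We include a short proof in Section 3.

It remains to defeat polynomials in real variables $t_1,\dots,t_m$ that are nonnegative only on a grid. Our main new ingredient is that the signs of the $2^m$ products $\prod_{j\in S}t_j$ are completely independent as far as such multipliers can tell. For any prescribed signs, we give an explicit linear functional under which every product behaves as if it had its prescribed sign. The functional is a signed version of the log-normal moment sequence of Stieltjes [23], and may be viewed as a quantitative semiordering. We analyze it at points in geometric progression, a choice of nodes that goes back to Newman [15] and was used for discrete lower bounds in [20].

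*CNF formulas.* Here we use many pairs of clauses at once, so that a common denominator is too expensive. For one pair $p\ge0$, $q\ge0$, we construct a distribution under which both clauses appear satisfied but $pq$ has negative mean. It relies on interpolation at perfect squares, as in Špalek's dual polynomial for OR [22]. We then take independent copies and use a pigeonhole formula to assert that the sum of the products is negative. The rare outcomes that violate this assertion are discarded, a step familiar from [18].

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and $\mathbb N=\{0,1,2,\dots\}$. The falling factorial is $(k)_s=k(k-1)\cdots(k-s+1)$. For $\alpha\in\mathbb Z^m$, we put $|\alpha|^2=\sum\alpha_j^2$.

### 2.1 Refutations

We follow the definitions in [2]. The *degree* of the refutation (1.1) is the maximum of $\deg\sigma_J+\sum_{j\in J}\deg g_j$ over $J$ with $\sigma_J\neq0$. Its *size* is the total number of monomials in the polynomials that are squared to form the $\sigma_J$. These polynomials may use both $x_i$ and $\bar x_i=1-x_i$, and the magnitude of their coefficients is not counted.

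Every unsatisfiable system of degree $e$ has an SOS refutation of degree $2n+e$ and size $2^n$. Indeed, for each point $a$ choose an inequality $g\ge0$ that it violates, and add up the polynomials $\delta_a^2\,g/|g(a)|$, where $\delta_a$ is the indicator monomial of $a$.

Our lower bounds apply to the following more liberal notion.

**Definition 2.1.** A *weak refutation* of width $w$ and degree $d$ is a family of polynomials $\sigma_J$, for $|J|\le w$, each of degree at most $d$ and nonnegative on $\{0,1\}^n$, such that

$$\sum_{|J|\le w}\sigma_J\prod_{j\in J}g_j<0\qquad\text{everywhere on }\{0,1\}^n.$$

A PS refutation of product width $w$ and degree $d$ is in particular a weak refutation with these parameters. To pass from degree to size, we use the following result.

**Theorem 2.2 (Atserias and Hakoniemi [2, Thm. 1]).** *If a system of degree at most $e$ in $n$ Boolean variables has a PS refutation of product width at most $w$ and size at most $s$, then it has one of product width at most $w$ and degree at most $4\sqrt{2(n+1)\ln s}+ew+4$.*

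### 2.2 Averaging

We record two standard facts. The first underlies the symmetrization argument of Minsky and Papert [14].

**Fact 2.3.** *Let $y\in\{0,1\}^r$ be uniformly random of Hamming weight $k$. Then for every $B\subseteq[r]$, the mean of $\prod_{i\in B}y_i$ is $(k)_{|B|}/(r)_{|B|}$, a polynomial in $k$ of degree $|B|$.*

**Fact 2.4.** *Let $\xi_1,\dots,\xi_m$ be independent random variables, each taking every one of its possible values with probability at least $\lambda$. Let $\tau$ be a sum of functions, each of which depends on at most $D$ of the $\xi_j$. Then on the support of $\xi$,*

$$|\tau|\le(1+2m/\lambda)^D\;\mathbf E|\tau|.$$

*Proof.* The Efron–Stein decomposition gives

$$\tau=\sum_{|S|\le D}\;\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\mathbf E[\tau\mid\xi_T].$$

Also, $|\mathbf E[\tau\mid\xi_T]|\le\lambda^{-|T|}\,\mathbf E|\tau|$. Finally, $\sum_{s\le D}\binom ms(1+1/\lambda)^s\le(1+2m/\lambda)^D$. ∎

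## 3 From linear forms to real variables

In this section, we construct a linear form that behaves, with respect to low-degree polynomials, like a real variable of exponential range. The result is due to Sherstov [21, §5], strengthening [20]. We prove it in the form that we need.

A distribution on $\{0,1\}^r$ is *$d$-wise uniform* if every polynomial of degree at most $d$ has the same mean under it as under the uniform distribution.

**Lemma 3.1.** *Let $r\ge100$ and $d=\lfloor r/100\rfloor$, and let $M\le2^{r/8}$ be a prime. Then there is $z\in\{0,\dots,M-1\}^r$ such that for every integer $s$, the set $\{x\in\{0,1\}^r:\langle z,x\rangle\equiv s\pmod M\}$ supports a $d$-wise uniform distribution.*

*Proof.* Write $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\hat f(S)=\mathbf E_x[f(x)\chi_S(x)]$. Put

$$B=\sum_{i\le2d}\binom ri\le2^{r/7},$$

where the estimate holds because the binary entropy of $1/50$ is less than $1/7$. Let $f_s(x)=M$ if $x\neq0$ and $\langle z,x\rangle\equiv s\pmod M$, and $f_s(x)=0$ otherwise. Put $h_s=f_s-1$.

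Choose $z$ uniformly at random. Distinct nonzero vectors in $\{0,1\}^r$ are linearly independent modulo $M$. Hence the values $h_s(x)$ for $x\neq0$ are pairwise independent, with mean $0$ and variance $M-1$. Since $h_s(0)=-1$, we obtain $\mathbf E_z[\hat h_s(S)^2]\le M2^{-r}$. Summing over the $M$ residues $s$ and the $B$ sets with $|S|\le2d$, we can fix $z$ such that

$$|\hat h_s(S)|\le\epsilon:=M\sqrt{B2^{-r}}\qquad\text{for all }s\text{ and all }|S|\le2d .$$

Note that $2\epsilon B\le2\cdot2^{-9r/56}<1$.

Suppose that the conclusion fails for some $s$. By Farkas' lemma, there is a polynomial $g=\sum_{|S|\le d}\hat g(S)\chi_S$ that is nonnegative on the support of $f_s$ and has $\hat g(\varnothing)<0$. Let $G=\sum|\hat g(S)|>0$. Then $|g|\le G$ pointwise, and therefore

$$\mathbf E[f_sg^2]\le G\,\mathbf E[f_sg]=G\,\bigl(\hat g(\varnothing)+\mathbf E[h_sg]\bigr)\le\epsilon G^2 .$$

On the other hand, Parseval's identity and the Cauchy–Schwarz inequality give

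$$\mathbf E[f_sg^2]=\mathbf E[g^2]+\mathbf E[h_sg^2]\ge G^2/B-\epsilon G^2 .$$

Together these force $2\epsilon B\ge1$, a contradiction. ∎

**Theorem 3.2 (Sherstov).** *Let $r\ge100$. There is a linear form $\ell$ on $\{0,1\}^{2r}$, with integer coefficients of absolute value at most $2^{r/8}$, and for each integer $t$ with $|t|\le2^{r/9}$ a distribution $\mu_t$ on $\{0,1\}^{2r}$, such that:*

1. *$\ell=t$ on the support of $\mu_t$;*
2. *for every polynomial $\sigma$ of degree at most $r/100$, there is a univariate polynomial $\tilde\sigma$ with $\deg\tilde\sigma\le\deg\sigma$ and $\mathbf E_{\mu_t}[\sigma]=\tilde\sigma(t)$ for all such $t$.*

*Proof.* By Bertrand's postulate, there is a prime $M$ with $2^{r/9}<M\le2^{r/8}$. Take $z$ from Lemma 3.1 and define

$$\ell(x,y)=\langle z,x\rangle-M\sum_{i=1}^ry_i .$$

To sample from $\mu_t$, first draw $x$ from a $\lfloor r/100\rfloor$-wise uniform distribution supported on the solutions of $\langle z,x\rangle\equiv t\pmod M$. The integer $k=(\langle z,x\rangle-t)/M$ lies in $\{0,\dots,r\}$ because $|t|<M$. Let $y$ be uniformly random of weight $k$. The first property is immediate.

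By Fact 2.3, the mean of $\sigma$ conditioned on $x$ is a polynomial in $x$ and $k$ of total degree at most $\deg\sigma$. Since $k$ is linear in $x$ and $t$, it is also such a polynomial in $x$ and $t$. Its mean over $x$ is unchanged if $x$ is replaced by a uniformly random string, and this leaves a polynomial in $t$ alone. ∎

## 4 Independence of the signs of products

We now construct the dual object for our lower bound. Fix integers $m\ge1$ and $E\ge0$, and put

$$\Delta=8m,\qquad \Gamma=\{\pm\Delta^{2i}:i=0,1,\dots,E\}.$$

For $\alpha\in\mathbb N^m$, let $\operatorname{odd}(\alpha)=\{j:\alpha_j\text{ is odd}\}$. Let $\varepsilon$ be an *arbitrary* map from the subsets of $[m]$ to $\{-1,+1\}$. Define a linear functional and a norm on $\mathbb R[t_1,\dots,t_m]$ by

$$L\Bigl(\sum_\alpha c_\alpha t^\alpha\Bigr)=\sum_\alpha\varepsilon(\operatorname{odd}(\alpha))\,c_\alpha\Delta^{|\alpha|^2},\qquad
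\Bigl\|\sum_\alpha c_\alpha t^\alpha\Bigr\|=\sum_\alpha|c_\alpha|\Delta^{|\alpha|^2}.$$

Clearly $|L(f)|\le\|f\|$. The next theorem shows that when $f$ is a monomial times a nonnegative polynomial, this bound is attained up to a constant, and with the sign prescribed by $\varepsilon$.

**Theorem 4.1.** *Let $\gamma\in\mathbb N^m$, and let $\sigma$ be a polynomial that is nonnegative on $\Gamma^m$. If $t^\gamma\sigma$ has degree at most $E$ in each variable, then*

$$\varepsilon(\operatorname{odd}(\gamma))\;L(t^\gamma\sigma)\;\ge\;\tfrac13\,\|t^\gamma\sigma\| .$$

*Proof.* Write $\sigma=\sum_{\alpha\in A}c_\alpha t^\alpha$, where $A$ is the set of exponents with $c_\alpha\ne0$. Put

$$u_\alpha=c_\alpha\Delta^{|\alpha+\gamma|^2},\qquad U=\sum_{\alpha\in A}|u_\alpha|=\|t^\gamma\sigma\| .$$

Fix $\beta\in A$ and $s\in\{-1,+1\}^m$. The point $t$ with coordinates $t_j=s_j\Delta^{2(\beta_j+\gamma_j)}$ belongs to $\Gamma^m$. In view of the identity

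$$2\langle\alpha,\beta+\gamma\rangle-|\alpha+\gamma|^2=|\beta|^2-|\gamma|^2-|\alpha-\beta|^2,$$

the inequality $\sigma(t)\ge0$ at this point is equivalent to

$$\sum_{\alpha\in A}s^\alpha u_\alpha\Delta^{-|\alpha-\beta|^2}\ge0 .$$

Isolating the term $\alpha=\beta$, we obtain

$$s^\beta u_\beta\ge-e_\beta,\qquad\text{where }\;e_\beta=\sum_{\alpha\ne\beta}|u_\alpha|\Delta^{-|\alpha-\beta|^2}. \tag{4.1}$$

Call $\beta$ *good* if all its entries are even and $u_\beta>0$. If $\beta$ is not good, then $s$ can be chosen so that $s^\beta u_\beta=-|u_\beta|$, and (4.1) gives $|u_\beta|\le e_\beta$. Consequently,

$$\sum_{\beta\text{ not good}}|u_\beta|\le\sum_{\beta\in A}e_\beta\le U\sum_{v\in\mathbb Z^m\setminus\{0\}}\Delta^{-|v|^2}
\le U\left\{\Bigl(1+\frac2{\Delta-1}\Bigr)^m-1\right\}\le(e^{2/7}-1)\,U\le\frac U3 .$$

Finally,

$$\varepsilon(\operatorname{odd}(\gamma))\,L(t^\gamma\sigma)=\sum_{\beta\in A}\varepsilon(\operatorname{odd}(\gamma))\,\varepsilon(\operatorname{odd}(\beta+\gamma))\,u_\beta .$$

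Each good $\beta$ contributes $|u_\beta|$ to this sum, because $\operatorname{odd}(\beta+\gamma)=\operatorname{odd}(\gamma)$. Every other $\beta$ contributes at least $-|u_\beta|$. The total is at least $2U/3-U/3$. ∎

## 5 Lower bounds for general systems

We are ready to prove Theorems 1.1–1.3. Fix $w\ge1$ and $r\geq100$, and put $m=2w$. Let $\ell_1,\dots,\ell_m$ be copies of the form in Theorem 3.2 on disjoint sets of variables, $4wr$ variables in all. Consider the system

$$\ell_1\ge0,\quad\dots,\quad\ell_m\ge0,\qquad g:=-\ell_1\cdots\ell_m-1\ge0. \tag{5.1}$$

**Theorem 5.1.** *Let $r\ge100\log_2(16w)$ and $d=\lfloor r/(100\log_2(16w))\rfloor$. Then (5.1) has no weak refutation of width $w$ and degree $d$.*

*Proof.* Write $\ell_S=\prod_{j\in S}\ell_j$ and $t_S=\prod_{j\in S}t_j$. A weak refutation of width $w$ has the form

$$\sum_{|S|\le w}\ell_S\,\sigma_S+\sum_{|S|\le w-1}g\,\ell_S\,\rho_S<0, \tag{5.2}$$

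where the $\sigma_S$ and $\rho_S$ have degree at most $d$ and are nonnegative on the hypercube.

We adopt the notation of Section 4 with $E=d+2$ and $\Delta=16w$. The elements of $\Gamma$ are integers of absolute value at most $\Delta^{2(d+2)}\le2^{r/50+r/25}\le2^{r/9}$. Thus Theorem 3.2 provides a distribution $\mu_{t_1}\times\cdots\times\mu_{t_m}$ for each $t\in\Gamma^m$.

Every monomial factors across the $m$ blocks of variables. Hence the means of $\sigma_S$ and $\rho_S$ under this distribution are polynomials $\tilde\sigma_S(t)$ and $\tilde\rho_S(t)$ of degree at most $d$, and they are nonnegative on $\Gamma^m$. Since $\ell_j=t_j$ on the support, averaging (5.2) shows that

$$\Phi(t):=\sum_{|S|\le w}t_S\,\tilde\sigma_S+\sum_{|S|\le w-1}(-t_{[m]}-1)\,t_S\,\tilde\rho_S$$

is negative on $\Gamma^m$. Every summand has degree at most $E$ in each variable.

Now choose the signs

$$\varepsilon(S)=\begin{cases}+1,&|S|\le w,\\-1,&|S|>w.\end{cases}$$

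Theorem 4.1 gives $L(t_S\tilde\sigma_S)\ge0$ for $|S|\le w$.

For $|S|\le w-1$, the variables with odd exponent in $t_{[m]}t_S$ form the set $[m]\setminus S$, which has more than $w$ elements. Moreover, multiplication by $t_{[m]}$ increases the norm by a factor of at least $\Delta$. Theorem 4.1 therefore gives

$$L(-t_{[m]}t_S\tilde\rho_S)\ge\tfrac13\|t_{[m]}t_S\tilde\rho_S\|\ge\tfrac\Delta3\|t_S\tilde\rho_S\|\ge L(t_S\tilde\rho_S).$$

Summing over $S$, we conclude that $L(\Phi)\ge0$.

On the other hand, $-\Phi$ is positive on $\Gamma^m$. Theorem 4.1 with $\gamma=0$ yields $L(-\Phi)\ge\frac13\|\Phi\|>0$, a contradiction. ∎

*Proof of Theorems 1.1 and 1.2.* Take (5.1) with $r=\lfloor n/4w\rfloor$. Theorem 5.1 shows that product width $w$ requires degree $\Omega(n/(w\log2w))$. For fixed $w$, Theorem 2.2 converts this into a size lower bound of $2^{\Omega(n)}$. The case $w=1$ is Theorem 1.1.

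For the upper bound, put $P=\ell_1\cdots\ell_w$ and $Q=\ell_{w+1}\cdots\ell_{2w}$. Then $Pg+P^2Q=-P$, whence

$$-1=g+\Bigl(\frac{Q+1}2\Bigr)^2P+\Bigl(\frac{Q-1}2\Bigr)^2Pg+\Bigl(\frac{P(Q-1)}2\Bigr)^2Q .$$

This is a PS refutation of product width $w+1$, degree $5w$, and size $n^{O(w)}$. ∎

*Proof of Theorem 1.3.* Let $p=\sum a_ix_i$ and $q=\sum a_ky_k$ be the two forms in (5.1) for $w=1$, each in $2r$ variables. Introduce Boolean variables $z_{ik}$, for a total of $n=\Theta(r^2)$ variables. The system consists of the bounds $0\le v\le1$ for every variable $v$, together with

$$p\ge0,\qquad q\ge0,\qquad-1-\sum_{i,k}a_ia_kz_{ik}\ge0,$$

$$x_i-z_{ik}\ge0,\qquad y_k-z_{ik}\ge0,\qquad z_{ik}-x_i-y_k+1\ge0. \tag{5.3}$$

On the hypercube we have

$$\begin{aligned}z_{ik}-x_iy_k&=x_i(z_{ik}-x_i-y_k+1)+(1-x_i)z_{ik},\\ x_iy_k-z_{ik}&=x_i(y_k-z_{ik})+(1-x_i)(x_i-z_{ik}).\end{aligned}$$

Thus $z_{ik}-x_iy_k$ is available with either sign as a sum of pairwise products. The required refutation is

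$$-1=pq+\Bigl(-1-\sum a_ia_kz_{ik}\Bigr)+\sum a_ia_k(z_{ik}-x_iy_k).$$

For the lower bound, substitute $z_{ik}=x_iy_k$ in a weak refutation of width 1 and degree $d$. The bounds on the variables and the inequalities (5.3) now hold everywhere on the hypercube, so the terms that involve them can be dropped. What remains is a weak refutation of (5.1) of width 1 and degree $2d$. Theorem 5.1 gives $d=\Omega(r)=\Omega(\sqrt n)$. ∎

## 6 Lower bounds for CNF formulas

This section is independent of Sections 3–5. Throughout, $D$ is a sufficiently large integer, and

$$s_i=100i^2\quad(i=1,\dots,D),\qquad b=s_D+1,\qquad m=b^2 .$$

Observe that $\sum1/s_i<0.0165$. We first analyze one pair of clauses, then many pairs, and finally construct the formula.

### 6.1 A single pair of clauses

A clause with $b$ literals asserts that a certain quantity in $\{-1,0,\dots,b-1\}$ is nonnegative. We will construct a distribution on pairs $(p,q)$ of such quantities. The starting point is an interpolation formula.

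**Lemma 6.1.** *There are reals $\lambda_0\in[1,1.04]$ and $\lambda_1,\dots,\lambda_D$, with $|\lambda_i|\le5/s_i$ for $i\ge1$, such that every univariate polynomial $f$ of degree at most $D$ satisfies*

$$f(-1)=\lambda_0f(1)+\sum_{i=1}^D\lambda_if(s_i).$$

*Proof.* Apply Lagrange interpolation with nodes $1,s_1,\dots,s_D$. Then

$$1\le\lambda_0=\prod_{i}\frac{s_i+1}{s_i-1}\le\exp\Bigl(\sum_i\frac2{s_i-1}\Bigr)\le1.04 .$$

For $i\ge1$,

$$|\lambda_i|=\frac2{s_i-1}\prod_{j\ne i}\Bigl(1+\frac1{s_j}\Bigr)\prod_{j\neq i}\frac{j^2}{|j^2-i^2|}.$$

The first product is at most $1.02$. The second equals $2(D!)^2/\{(D-i)!\,(D+i)!\}$, which is at most 2. ∎

Define weights on $2D+4$ points of the plane by

$$\omega(-1,1)=\omega(1,-1)=1,\qquad\omega(1,0)=\omega(0,1)=10,\qquad\omega(s_i,1)=\omega(1,s_i)=\frac{20}{s_i^2}.$$

Their sum is at most 23. Let $\nu$ be the probability distribution proportional to $\omega$. It is symmetric in its two coordinates.

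**Theorem 6.2.** *Let $(p,q)\sim\nu$. Then $\mathbf E[pq]\le-1/23$. Moreover, there is a function $\phi$ on the support of $\nu$, with $|p|/2\le\phi\le3|p|$, such that*

$$\mathbf E[p\,\tau(p,q)]=\mathbf E[\phi(p,q)\,\tau(p,q)]$$

*for every polynomial $\tau$ of degree at most $D$.*

*Proof.* The first claim holds because $\sum\omega(p,q)\,pq=-2+40\sum1/s_i\le-1$.

For the second, apply Lemma 6.1 to $f(t)=\tau(t,1)$ and to $f(t)=\{\tau(1,t)-\tau(1,0)\}/t$. This gives

$$\begin{aligned}\tau(-1,1)&=\lambda_0\tau(1,1)+\sum_i\lambda_i\tau(s_i,1),\\
\tau(1,0)-\tau(1,-1)&=\lambda_0\{\tau(1,1)-\tau(1,0)\}+\sum_i\frac{\lambda_i}{s_i}\{\tau(1,s_i)-\tau(1,0)\}.\end{aligned}$$

Subtracting the second equation from the first eliminates $\tau(1,1)$ and leaves

$$\tau(-1,1)+\tau(1,-1)-\Lambda\tau(1,0)-\sum_i\lambda_i\tau(s_i,1)+\sum_i\frac{\lambda_i}{s_i}\tau(1,s_i)=0, \tag{6.1}$$

where $\Lambda=1+\lambda_0+\sum_{i\geq1}\lambda_i/s_i\in[0,2.1]$. Add twice the left-hand side of (6.1) to $\sum\omega(p,q)\,p\,\tau(p,q)$. The resulting coefficients of the values of $\tau$ are as follows.

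| point | $\lvert p\rvert\,\omega$ | new coefficient |
|---|---|---|
| $(-1,1)$ | $1$ | $1$ |
| $(1,-1)$ | $1$ | $3$ |
| $(1,0)$ | $10$ | $10-2\Lambda$ |
| $(0,1)$ | $0$ | $0$ |
| $(s_i,1)$ | $20/s_i$ | $20/s_i-2\lambda_i$ |
| $(1,s_i)$ | $20/s_i^2$ | $20/s_i^2+2\lambda_i/s_i$ |

In each row, the last entry lies between $\frac12$ and 3 times the middle entry. Define $\phi$ to be the last entry divided by $\omega$. ∎

### 6.2 Many pairs of clauses

Let $\xi=(p_1,q_1,\dots,p_m,q_m)$ consist of $m$ independent samples from $\nu$. Let $V$ be the set of points in the support of $\xi$ with

$$\sum_{j=1}^mp_jq_j\le-1 .$$

This set is nonempty, since every pair may equal $(-1,1)$. We show that restricting to $V$ preserves the apparent nonnegativity of the $p_j$ and $q_j$.

**Theorem 6.3.** *Let $\tau(\xi)$ be a polynomial of degree at most $D$ that is nonnegative on $V$. Then for every $j$,*

$$\mathbf E[p_j\,\tau\,\mathbf 1_V]\ge0,\qquad\mathbf E[q_j\,\tau\,\mathbf 1_V]\ge0 .$$

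*Proof.* By symmetry, it suffices to prove the first inequality. Write $\phi_j=\phi(p_j,q_j)$. Conditioning on the other pairs and applying Theorem 6.2 gives $\mathbf E[p_j\tau]=\mathbf E[\phi_j\tau]$. Since $|\phi_j-p_j|\le3\phi_j$ and $\tau\ge0$ on $V$, we obtain

$$\mathbf E[p_j\tau\mathbf 1_V]=\mathbf E[\phi_j\tau\mathbf 1_V]+\mathbf E[(\phi_j-p_j)\tau\mathbf 1_{\overline V}]\ge\mathbf E\bigl[\phi_j|\tau|\bigr]-4\,\mathbf E\bigl[\phi_j|\tau|\mathbf 1_{\overline V}\bigr]. \tag{6.2}$$

Let $\mathbf E'$ and $\mathbf P'$ refer to the product distribution in which the $j$th pair has law proportional to $\phi\omega$ and the other pairs have law $\nu$. By (6.2), it remains to prove that

$$4\,\mathbf E'\bigl[|\tau|\mathbf 1_{\overline V}\bigr]\le\mathbf E'|\tau|. \tag{6.3}$$

We first bound $|\tau|$. The nonzero values of $\phi\omega$ are at least $10/b^2$, and their sum is at most $3\sum|p|\,\omega\le39$. Hence every possible value of every pair has probability at least $1/(4b^2)$ under $\mathbf P'$. By Fact 2.4,

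$$|\tau|\le(1+8b^4)^D\,\mathbf E'|\tau|$$

on the support of $\mathbf P'$.

Next we bound $\mathbf P'[\overline V]$. The variables $Z_k=(p_kq_k+1)/b$ are independent and lie in $[0,1]$. By Theorem 6.2, the sum $\sum_{k\ne j}Z_k$ has mean at most $\mu:=22b/23$. Outside $V$ we have $\sum_kZ_k\ge m/b=b$, so that $\sum_{k\ne j}Z_k\ge b-1\ge1.02\mu$. The Chernoff bound gives

$$\mathbf P'[\overline V]\le\exp(-0.02^2\mu/3)\le e^{-b/8000}.$$

Since $b>100D^2$, we have $4e^{-b/8000}(1+8b^4)^D\le1$ for large $D$. This proves (6.3). ∎

### 6.3 The formula

The formula $F$ has *main* variables $x_{ji}$ and $y_{jk}$, for $j\in[m]$ and $i,k\in[b]$. Put

$$p_j=\sum_{i}x_{ji}-1,\qquad q_j=\sum_ky_{jk}-1 .$$

There is a *hole* $h$ for each main variable. We denote that variable by $v_h$ and call $h$ active if $v_h=1$. There is a *pigeon* $\pi=(j,i,k)$ for each triple, with activity $a_\pi=x_{ji}y_{jk}$. There are also $m+1$ extra pigeons, with activity $a_\pi=1$. Writing $H=\sum_hv_h$ for the number of active holes, we have

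$$H-\sum_\pi a_\pi=-1-\sum_jp_jq_j . \tag{6.4}$$

Finally, $F$ has a variable $u_{\pi h}$ for each pigeon and hole. Its clauses are:

- **(C1)** $\bigvee_ix_{ji}$ and $\bigvee_ky_{jk}$, for each $j$;
- **(C2)** $\bar x_{ji}\vee\bar y_{jk}\vee\bigvee_hu_{\pi h}$ for $\pi=(j,i,k)$, and $\bigvee_hu_{\pi h}$ for each extra pigeon $\pi$;
- **(C3)** $\bar u_{\pi h}\vee v_h$, for all $\pi$ and $h$;
- **(C4)** $\bar u_{\pi h}\vee\bar u_{\pi'h}$, for all $\pi\ne\pi'$ and all $h$.

The clauses (C1) are the inequalities $p_j\ge0$ and $q_j\ge0$. The remaining clauses say that the active pigeons fit into the active holes. The number of variables is $n=\Theta(m^2b^3)=\Theta(D^{14})$, and other values of $n$ are handled by padding.

*Proof of Theorem 1.4.* We begin with the upper bound. Put $U_\pi=\sum_hu_{\pi h}$ and $W_h=\sum_\pi u_{\pi h}$. For an extra pigeon, $U_\pi-a_\pi\ge0$ is its clause (C2). For $\pi=(j,i,k)$, we have on the hypercube

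$$U_\pi-a_\pi=x_{ji}^2\,(U_\pi+1-x_{ji}-y_{jk})+\sum_h(\bar x_{ji}u_{\pi h})^2 .$$

Similarly, for each hole,

$$v_h-W_h=(v_h-W_h)^2+2\sum_\pi u_{\pi h}^2(v_h-u_{\pi h})+2\sum_{\pi<\pi'}u_{\pi h}^2(1-u_{\pi h}-u_{\pi'h}).$$

These are SOS derivations of degree at most 4 from (C2)–(C4). By (6.4),

$$-1=\sum_jp_jq_j+\sum_\pi(U_\pi-a_\pi)+\sum_h(v_h-W_h),$$

which is a PS refutation of product width 2 and degree 4.

We turn to the lower bound. Let $d=\lfloor D/3\rfloor$. Given $\xi\in V$, generate a random assignment as follows.

1. Choose $x_j,y_j\in\{0,1\}^b$ independently and uniformly, with weights $p_j+1$ and $q_j+1$.
2. Choose a uniformly random injection from the active pigeons to the active holes, and let $u$ be its indicator.

An injection exists by (6.4). The assignment always satisfies (C2)–(C4). Moreover, $H=\sum_j(p_j+q_j+2)$ is determined by $\xi$ and exceeds $m$, so that $(H)_d>0$.

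We claim that for every polynomial $\sigma$ of degree at most $d$, there is a polynomial $\tau$ of degree at most $D$ with

$$(H)_d\;\mathbf E[\sigma\mid\xi]=\tau(\xi),\qquad\xi\in V. \tag{6.5}$$

By linearity, assume that $\sigma=\sigma'\,u_{\pi_1h_1}\cdots u_{\pi_sh_s}$ is a multilinear monomial, where $\sigma'$ involves only main variables. If two of the $\pi_i$ or two of the $h_i$ coincide, then $\sigma$ always vanishes and we take $\tau=0$. Otherwise, averaging over the injection gives

$$(H)_d\;\mathbf E[\sigma\mid x,y]=(H-s)_{d-s}\cdot\sigma'\cdot\prod_{i=1}^sa_{\pi_i}v_{h_i}.$$

This is a polynomial in the main variables of degree at most $2(d-s)+3s\le D$. Averaging over $x,y$ by means of Fact 2.3 proves (6.5).

Now suppose that $F$ has a weak refutation of width 1 and degree $d$. Evaluate it on our random assignment, multiply by $(H)_d\mathbf 1_V$, and take the mean over $\xi$ and the assignment. The result is negative.

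On the other hand, the term with $J=\varnothing$ and the terms for (C2)–(C4) are nonnegative pointwise. A term $p_j\sigma$ for (C1) contributes $\mathbf E[p_j\tau\mathbf 1_V]$, where $\tau$ is given by (6.5) and is nonnegative on $V$. This contribution is nonnegative by Theorem 6.3, and the same holds for $q_j$. The contradiction shows that every weak refutation of width 1 has degree greater than $d=\Omega(n^{1/14})$. ∎

### 6.4 From degree to size

The degree bound just obtained is too small for Theorem 2.2 to apply. Instead, we combine a linear substitution with the standard method of random restrictions.

*Proof of Theorem 1.5.* In the inequalities of $F$, replace each variable $v$ by

$$\hat v=v_1+v_2+v_3-1,$$

where $v_1,v_2,v_3$ are new Boolean variables. Add the inequalities $\hat v\ge0$ and $1-\hat v\ge0$. The resulting system $\hat F$ is linear, and every variable in it has coefficient $0$ or $\pm1$.

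For the upper bound, write the degree-4 refutation of $F$ as a formal identity

$$-1=R+\sum_vf_v\,(v^2-v),$$

where $R$ is the right-hand side of (1.1) and $\deg f_v\le2$. Substitute $\hat v$ for each $v$. Then $R$ becomes a PS derivation from $\hat F$ of product width 2. The remaining terms can be written on the hypercube as

$$f_v(\hat v^2-\hat v)=2\Bigl(\frac{f_v+1}2\Bigr)^2\bigl\{(v_1v_2v_3)^2+(\bar v_1\bar v_2\bar v_3)^2\bigr\}+\Bigl(\frac{f_v-1}2\Bigr)^2\,\hat v\,(1-\hat v).$$

This gives a PS refutation of $\hat F$ with product width 2, constant degree, and polynomially many squares. Its size is therefore polynomial.

For the lower bound, let $d=\lfloor D/3\rfloor$ as before, and suppose that $\hat F$ has an SOS refutation of size less than $(3/2)^{d/2}$. Independently for each $v$, assign the values $0,1,v$ to $v_1,v_2,v_3$ in a uniformly random order. This turns $\hat v$ into $v$.

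A monomial that contains a literal from a given triple is set to zero by that triple with probability at least $1/3$. Thus a monomial that meets more than $d/2$ triples survives with probability at most $(2/3)^{d/2}$. By the union bound, some assignment eliminates all such monomials. After multilinearization, every squared polynomial then has degree at most $d/2$.

The added inequalities become $v\ge0$ and $1-v\ge0$. They hold throughout the hypercube, so their terms can be dropped. We are left with a weak refutation of $F$ of width 1 and degree $d$, which was ruled out in Section 6.3. ∎

## References

[1] Y. Alekseev, D. Grigoriev, E. A. Hirsch, and I. Tzameret. Semi-algebraic proofs, IPS lower bounds and the τ-conjecture: Can a natural number be negative? In *Proc. STOC*, 2020. arXiv:1911.06738.

[2] A. Atserias and T. Hakoniemi. Size-degree trade-offs for sums-of-squares and Positivstellensatz proofs. In *Proc. CCC*, 2019. arXiv:1811.01351.

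[3] L. Baldi and L. Slot. Degree bounds for Putinar's Positivstellensatz on the hypercube. *SIAM J. Appl. Algebra Geom.*, 8, 2024.

[4] B. Barak, F. Brandão, A. Harrow, J. Kelner, D. Steurer, and Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. In *Proc. STOC*, 2012.

[5] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.*, 9, 1981.

[6] D. Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. *Comput. Complexity*, 10, 2001.

[7] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.*, 259, 2001.

[8] D. Grigoriev and N. Vorobjov. Complexity of Null- and Positivstellensatz proofs. *Ann. Pure Appl. Logic*, 113, 2001.

[9] T. Jacobi and A. Prestel. Distinguished representations of strictly positive polynomials. *J. Reine Angew. Math.*, 532, 2001.

[10] A. Kurpisz and T. de Wolff. New dependencies of hierarchies in polynomial optimization. In *Proc. ISSAC*, 2019. arXiv:1903.04996.

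[11] J. B. Lasserre. Global optimization with polynomials and the problem of moments. *SIAM J. Optim.*, 11, 2001.

[12] M. Laurent. A comparison of the Sherali–Adams, Lovász–Schrijver, and Lasserre relaxations for 0–1 programming. *Math. Oper. Res.*, 28, 2003.

[13] L. Lovász and A. Schrijver. Cones of matrices and set-functions and 0–1 optimization. *SIAM J. Optim.*, 1, 1991.

[14] M. Minsky and S. Papert. *Perceptrons.* MIT Press, 1969.

[15] D. J. Newman. Rational approximation to $|x|$. *Michigan Math. J.*, 11, 1964.

[16] R. O'Donnell and Y. Zhou. Approximability and proof complexity. In *Proc. SODA*, 2013. arXiv:1211.1958.

[17] M. Putinar. Positive polynomials on compact semi-algebraic sets. *Indiana Univ. Math. J.*, 42, 1993.

[18] A. A. Razborov and A. A. Sherstov. The sign-rank of AC⁰. *SIAM J. Comput.*, 39, 2010.

[19] K. Schmüdgen. The $K$-moment problem for compact semi-algebraic sets. *Math. Ann.*, 289, 1991.

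[20] A. A. Sherstov. The intersection of two halfspaces has high threshold degree. *SIAM J. Comput.*, 42, 2013. arXiv:0910.1862.

[21] A. A. Sherstov. Optimal bounds for sign-representing the intersection of two halfspaces by polynomials. *Combinatorica*, 33, 2013. arXiv:0910.4224.

[22] R. Špalek. A dual polynomial for OR. arXiv:0803.4516, 2008.

[23] T.-J. Stieltjes. Recherches sur les fractions continues. *Ann. Fac. Sci. Toulouse*, 8, 1894.
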